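\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\mKK}{m_{\rm KK}}
\newcommand{\sla}[1]{\not\!#1}

\begin{document}

\begin{center}
{\Large\bf Two-Loop QCD Corrections to Higgs Production\\[2mm]
and to Diphoton and $Z$ photon Decays\\[2mm]
in Gauge-Higgs Unification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In gauge-Higgs unification on a flat $S^1/Z_2$, the Kaluza-Klein (KK) contributions to $gg\to H$, $H\to\gamma\gamma$ and $H\to Z\gamma$ are known at the 1-loop level. We calculate their 2-loop QCD corrections in the low energy limit, for a massless bulk quark with a periodic or half-periodic boundary condition. The result is exact in the Wilson line phase and is given in closed form by Clausen functions. It is finite and does not depend on the finite parts of the brane counterterms. In the simple model of Maru and Okada, the correction to the diphoton amplitude is larger than the 1-loop sum of the KK top and KK $W$ contributions and has the opposite sign. We also prove a Furry theorem which, apart from loops of unpaired chiral spectators, relates the quark contributions to $H\to Z\gamma$ and $H\to\gamma^*\gamma$ to all orders in $\alpha_s$. It shows that the 1-loop zero of the $SU(3)$ model is not lifted by these corrections.
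\end{abstract}

Since the discovery of the Higgs boson at the Large Hadron Collider \cite{LHC}, its loop-induced couplings have become precision probes of physics beyond the Standard Model (SM). Gluon fusion and the diphoton decay are well measured, and evidence for $H\to Z\gamma$ has been reported \cite{Zg}. In the SM these processes are always discussed with their QCD corrections. The same accuracy is desirable for new physics, especially when its leading terms nearly cancel or vanish.

Both situations occur in gauge-Higgs unification (GHU) \cite{GH}, where the Higgs doublet is the fifth component of a gauge field. Maru and Okada found that the 1-loop KK sums for $gg\to H$ and $H\to\gamma\gamma$ are finite, that the KK top and KK $W$ loops almost cancel in the diphoton amplitude, and that half-periodic fermions enhance it \cite{MO,MO2,MOS}. They also showed that the KK modes of the $SU(3)$ model do not contribute to $H\to Z\gamma$ at 1-loop \cite{MOS,MO3}. Further 1-loop studies treat colored bulk fermions \cite{CO} and warped $SO(5)\times U(1)$ models \cite{FHH}. Operator analyses explain the finiteness \cite{Maru} and exclude bulk operators for $H\to Z\gamma$ in the $SU(3)$ model \cite{HL}. They do not determine the coefficients, and Ref.~\cite{HL} leaves room for brane-localized contributions. Explicit 2-loop calculations exist for the Higgs mass and potential \cite{2loop}, but to our knowledge not for these three couplings.

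In this paper we carry out that calculation at ${\cal O}(\alpha_s)$, including all KK quarks, KK gluons and brane counterterms. The main results are Eqs.~(\ref{Phi})--(\ref{Cs}) and (\ref{Furry})--(\ref{CZ}). The integrals are evaluated in the appendices.

We work with the electroweak group $SU(3)\times U(1)'$ on a flat $S^1/Z_2$ of radius $R=1/\mKK$ \cite{MOS,model}. The gluon also propagates in the bulk. A fermion in any representation ${\cal R}$ of the electroweak $SU(3)$ obeys
\begin{equation}
\Psi(-y)=\eta\,{\cal R}(P)\gamma_5\Psi(y),\qquad
\Psi(y+2\pi R)=e^{2\pi i\rho}\Psi(y),
\label{bc}
\end{equation}
where $P={\rm diag}(-,-,+)$, $\eta=\pm1$, and $\rho=0$ (periodic) or $1/2$ (half-periodic). Unless stated otherwise, it has no bulk or brane mass. The external fields are independent of $y$.

Let $U_{1,2,3}$ generate the $SU(2)$ acting on the last two components of a triplet, with $U_3={\rm diag}(0,\frac12,-\frac12)$. The Higgs background is $g_5A_y=2m_W(1+h/v)U_1$. The electric charge is $Q=Q_3+Q'$, where $Q_3={\rm diag}(\frac23,-\frac13,-\frac13)$ and $Q'$ is the $U(1)'$ charge. It commutes with all $U_i$.

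We decompose $\Psi$ into $U$-spin multiplets, and these into eigencomponents $\Psi_u$ of $U_1$. Since $PU_1P=-U_1$, Eq.~(\ref{bc}) expresses $\Psi_{-u}$ through $\Psi_u$. Each $u>0$ therefore gives an unconstrained field on the circle, which we call a tower. After a common chiral rotation, its Fourier modes $\psi_n$ are Dirac fermions with the signed masses
\begin{equation}
m_n=(n+a)\mKK,\qquad n\in{\bf Z},\qquad
a\equiv\frac{\theta}{2\pi}=\rho+\frac{2u\,m_W}{\mKK}.
\label{mass}
\end{equation}
We assume that $a$ is not an integer. The components with $u=0$ do not couple to $h$.

The Higgs boson, the photon and the zero mode gluon couple diagonally to the $\psi_n$. The KK gluons, with profiles $\sqrt2\cos(ky/R)$ for $G_\mu$ and $\sqrt2\sin(ky/R)$ for $G_y$, couple as
\begin{equation}
\frac{g_s}{\sqrt2}\sum_{n}\sum_{k\ge1}
\Big[\bar\psi_{n+k}\big(\gamma^\mu G^{(k)}_\mu+iG_y^{(k)}\big)\psi_n+{\rm h.c.}\Big],
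\label{vertex}
\end{equation}
with a suitable sign convention for $G_y^{(k)}$.

We first consider gluon fusion and the diphoton decay, described by
\begin{equation}
{\cal L}_{\rm eff}=h\,C_{gg}G^a_{\mu\nu}G^{a\mu\nu}+h\,C_{\gamma\gamma}F_{\mu\nu}F^{\mu\nu}.
\end{equation}
As in Refs.~\cite{MO,MO2}, we use the low energy theorem \cite{LET}, which neglects $m_H^2/4m_n^2$. Integrating out a whole tower, including $n=0$, shifts the inverse squared gauge coupling by
\begin{equation}
\Pi=-\frac{T}{6\pi^2}\,\Phi(\theta)+{\rm const},
\label{Pi}
\end{equation}
where $T=1/2$ for the gluon and $T=N_cQ^2$ for the photon. The Higgs couplings follow by differentiating with respect to $v$. The normalization of $h$ receives no correction of relative order $\alpha_s$.

We continue the four noncompact dimensions to $d=4-2\epsilon$, set $\mKK=1$ in intermediate steps, and write $\kappa=1/16\pi^2$. At 1-loop,
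\begin{equation}
\Pi=\frac43\,T\kappa\,\frac1\epsilon\sum_n|m_n|^{-2\epsilon},\qquad
\sum_n|m_n|^{-2\epsilon}=-2\epsilon\,\ell+{\cal O}(\epsilon^2),\qquad
\ell\equiv\ln\Big|2\sin\frac\theta2\Big|,
\label{one}
\end{equation}
so that $\Phi=\ell$.

At 2-loop, the only $\theta$-dependent vacuum diagram is a quark loop with one gluon line, all propagators being taken in the background field. By Eq.~(\ref{vertex}), the loop closes only through $n\to n+k\to n$. For $k=0$ only $G_\mu$ is exchanged, with coupling $g_s^2$. For each positive or negative $k$, both $G_\mu$ and $G_y$ are exchanged, with coupling $g_s^2/2$. There are thus three contributions to $\Phi$, which we quote in units of $\alpha_s/4\pi$ for the gluon background. For the photon background one drops the $C_A$ terms.

(i) The $k=0$ part, with its usual counterterms, is 4-dimensional QCD for each $\psi_n$. There the coefficient of $\ln|m|$ is multiplied by $1+(5C_A-3C_F)\alpha_s/4\pi$ \cite{NLO}. In $d$ dimensions each mode gives powers $|m_n|^{-2\epsilon}$ and $|m_n|^{-4\epsilon}$ with simple poles. By Eq.~(\ref{one}), the sum over $n$ replaces $\ln|m|$ by $\ell$, and we obtain $(5C_A-3C_F)\ell$.

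(ii) The $k\ne0$ part is one half of the diagram on a circle, with its $k=0$ term removed. We show in Appendices A and B that it equals
\begin{equation}
\frac{3}{4\kappa^2}\Big[C_F(X-X_0)+C_A(Y-Y_0)\Big],
\label{ii}
\end{equation}
where
\begin{align}
X/\kappa^2&=-\frac23\cot\frac\theta2\,\Cl_2(\theta)
+\frac{\zeta(3)-\Cl_3(\theta)}{2\sin^2(\theta/2)}-\frac43\,\ell,
& X_0/\kappa^2&=-3\ell,\nonumber\\
Y/\kappa^2&=-\frac12\cot\frac\theta2\,\Cl_2(\theta)+\frac12\Cl_3(\theta)+\frac73\,\ell,
& Y_0/\kappa^2&=\frac{10}3\ell .
\label{XY}
\end{align}
Here $\Cl_2(\theta)=\sum_{w\ge1}\sin(w\theta)/w^2$ and $\Cl_3(\theta)=\sum_{w\ge1}\cos(w\theta)/w^3$.

(iii) The KK gluons also require a counterterm. For an external quark of 4-momentum $p$, the Euclidean self-energy from a 5-dimensional gluon mode has the pole
\[
\frac{3ig_s^2C_F\kappa}{\epsilon}\Big(\frac12\sla p+\gamma_5m_{n+k}\Big).
\]
This shifts $m_n$ by $3g_s^2C_F\kappa\,(m_n/2+k)/\epsilon$. We sum over $k\ne0$ with weight $1/2$. Terms odd in $k$ cancel, so the sum produces no further pole, and $\sum_{k\ne0}|k|^{-2\epsilon}\to-1$. The shift is then $-\frac34g_s^2C_F\kappa\,m_n/\epsilon$. Together with the coefficient $3$ from $k=0$, this gives the known factor $9/4$ of the brane-localized quark kinetic terms \cite{CMS}. The counterterm
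\[
m_n\to m_n\Big(1+\frac34\,\frac{g_s^2C_F\kappa}{\epsilon}\Big),
\]
inserted in Eq.~(\ref{one}), contributes $-\frac32C_F\ell$.

The finite part of this counterterm is arbitrary, but it drops out. It rescales all $m_n$ by a common factor, which multiplies the finite expression (\ref{one}) by $1+{\cal O}(\epsilon)$. Counterterms that are off-diagonal in $n$ cannot close the loop at first order. The gluon counterterms are independent of $\theta$ and only renormalize the gauge coupling at this order.

Adding the three contributions, we arrive at
\begin{equation}
\Phi_g=\ell+\frac{\alpha_s}{4\pi}\big(C_F\Phi_F+C_A\Phi_A\big),\qquad
\Phi_\gamma=\ell+\frac{\alpha_s}{4\pi}\,C_F\Phi_F,
\label{Phi}
\end{equation}
with
\begin{align}
\Phi_F&=-\frac12\cot\frac\theta2\,\Cl_2(\theta)
+\frac38\,\frac{\zeta(3)-\Cl_3(\theta)}{\sin^2(\theta/2)}
-\frac{13}4\ln\Big|2\sin\frac\theta2\Big|,\label{PhiF}\\
\Phi_A&=-\frac38\cot\frac\theta2\,\Cl_2(\theta)+\frac38\,\Cl_3(\theta)
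+\frac{17}4\ln\Big|2\sin\frac\theta2\Big|.\label{PhiA}
\end{align}
Each tower contributes
\begin{equation}
C_{gg}=\frac{\alpha_s}{12\pi}\frac{\partial\Phi_g}{\partial v},\qquad
C_{\gamma\gamma}=\frac{\alpha}{6\pi}N_cQ^2\,\frac{\partial\Phi_\gamma}{\partial v},\qquad
\frac{\partial\theta}{\partial v}=\frac{4\pi u\,m_W}{v\,\mKK}.
\label{Cs}
\end{equation}
The logarithmic divergences on the branes have left no trace in these couplings.

Let us apply this to the simple model of Refs.~\cite{MO2,MOS}. There the top quark is approximated by a single periodic tower with KK masses $n\mKK\pm2m_W$, so that $\theta=4\pi m_W/\mKK$. We adopt the same approximation. For small $\theta$ we have $\ell\simeq\ln\theta-\theta^2/24$ and
\begin{align}
\Phi_F&\simeq\frac18-3\ln\theta+\theta^2\Big(\frac{175}{576}-\frac7{48}\ln\theta\Big),\nonumber\\
\Phi_A&\simeq\frac38\zeta(3)-\frac34+5\ln\theta+\theta^2\Big(\frac18\ln\theta-\frac{13}{32}\Big).
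\label{small}
\end{align}
With $C_F=4/3$ and $C_A=3$, the gluon coupling normalized to its next-to-leading order SM value is
\begin{equation}
\frac{C_{gg}}{C_{gg}^{\rm SM}}\simeq1-\frac{4\pi^2}3\Big(\frac{m_W}{\mKK}\Big)^2(1+\delta_g),\qquad
\delta_g=\frac{\alpha_s}{4\pi}\Big(\frac{229}{36}-\frac{13}3\ln\theta\Big).
\end{equation}
For the photon we subtract the SM top contribution and add the 1-loop KK $W$ term of Ref.~\cite{MO2}, which has no QCD correction at 2-loop. We find
\begin{align}
C^{\rm KK}_{\gamma\gamma}&\simeq\frac{\pi\alpha}{v}\Big(\frac{m_W}{\mKK}\Big)^2
\Big[\frac7{24}-\frac8{27}(1+\delta_\gamma)\Big]
=-\frac{\pi\alpha}{216\,v}\Big(\frac{m_W}{\mKK}\Big)^2(1+64\delta_\gamma),\nonumber\\
\delta_\gamma&=\frac{\alpha_s}{4\pi}\Big(\frac{14}3\ln\theta-\frac{133}{18}\Big).
\end{align}
The 1-loop results are recovered for $\delta_g=\delta_\gamma=0$.

For $\mKK=3$ TeV and $\alpha_s=0.09$, we have $\theta\simeq0.337$, $\delta_g\simeq0.08$ and $\delta_\gamma\simeq-0.09$. The KK suppression of gluon fusion thus grows by about 8\%. In the diphoton amplitude $1+64\delta_\gamma\simeq-4.7$, so the KK contribution changes sign and becomes almost five times larger. The sign is reversed for any $\theta\le1$ and $\alpha_s\ge0.07$. The near cancellation between the KK top and the KK $W$ is therefore not stable against QCD corrections, although the total effect remains small. A precise value would also require the 2-loop electroweak terms.

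Next we consider half-periodic fermions, for which $\theta=\pi+\varphi$ with $\varphi=4\pi u\,m_W/\mKK$. All their modes are heavy. Using
\[
\Cl_2(\pi+\varphi)\simeq-\varphi\ln2,\qquad
\Cl_3(\pi+\varphi)\simeq-\tfrac34\zeta(3)+\tfrac12\varphi^2\ln2,
\]
we obtain
\begin{equation}
v\frac{\partial\Phi_g}{\partial v}\simeq-\frac{\varphi^2}4
\left\{1+\frac{\alpha_s}{4\pi}\left[\frac{17}4C_A
-\Big(\frac{13}4+\frac{21}{16}\zeta(3)-\frac72\ln2\Big)C_F\right]\right\},
\end{equation}
and the same without $C_A$ for $\Phi_\gamma$. The correction is independent of $u$, and the number in parentheses is about $2.40$. Exchange of the photon and its KK modes is obtained from $\Phi_\gamma$ by $C_F\alpha_s\to Q^2\alpha$. For a massless color-singlet tower, it multiplies the diphoton amplitude by $1-2.40\,Q^2\alpha/4\pi$.

Finally, we turn to $H\to Z\gamma$. Since $T_3=\frac34Q_3-\frac12U_3$, the $Z$ boson couples to
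\begin{equation}
\frac{e}{s_Wc_W}\Big(Q_Z-\frac12U_3\Big),\qquad Q_Z\equiv\frac34Q_3-s_W^2Q .
\end{equation}
We claim that the $U_3$ term does not contribute to the amplitude, for any external momenta and any number of exchanged gluons and photons. We exclude only diagrams with closed loops of $u=0$ fermions, whose gluon couplings are chiral. Such diagrams first occur at 3-loop.

The proof has two steps. First, the gluon, photon and Higgs couplings conserve the fermion number of each tower separately, while $U_3$ changes $u$ by one unit. A single insertion of the $U_3$ current therefore vanishes unless it connects $u=\frac12$ to $u=-\frac12$, which belong to the same tower. By Eq.~(\ref{bc}), this remaining part is a real multiple of
\begin{equation}
\int dy\,\bar\Psi_{1/2}(y)\gamma^\mu\gamma_5\Psi_{1/2}(-y)\ \propto\
\sum_n\bar\psi_n\gamma^\mu\gamma_5\psi_{-n-2\rho}.
\label{axial}
\end{equation}

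Second, the mass terms (\ref{mass}), the couplings (\ref{vertex}) and the gluon self-interactions are invariant under ordinary charge conjugation, $\psi_n\to\psi_n^c$ and $G_M\to-G_M^T$. So are the counterterms they require, including those on the branes. The Higgs boson is even and the photon is odd. The current (\ref{axial}) is axial and symmetric in its two mode numbers, so it is even. The amplitude therefore vanishes, which proves the claim. The second step is the KK version of the argument that removes the axial $Z$ coupling in the SM \cite{CCF}.

The restriction on the $u=0$ fermions is unnecessary if they come in pairs with equal charges and opposite $\eta$, because charge conjugation then exchanges the partners. The claim also holds for two multiplets $\Psi,\Psi'$ of opposite $\eta$ joined by a bulk mass, which reproduces the massive half-periodic spectrum of Ref.~\cite{MO2}. In that case $\Psi+\Psi'$ is unconstrained on the circle. Every $u$ has its own conserved fermion number, and the first step suffices.

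The $Q_Z$ term is a multiple of the electromagnetic current of each tower. For the diagrams in which the $Z$ boson, or the virtual photon, is attached to a given charged tower, we conclude that
\begin{equation}
{\cal M}(H\to Z\gamma)=\frac{Q_Z}{s_Wc_W\,Q}\,{\cal M}(H\to\gamma^*\gamma)\Big|_{q^2=m_Z^2}
\label{Furry}
\end{equation}
to all orders in $\alpha_s$. In the low energy limit, with ${\cal L}_{\rm eff}=h\,C_{Z\gamma}Z_{\mu\nu}F^{\mu\nu}$, a massless bulk tower gives through 2-loop
\begin{equation}
C_{Z\gamma}=\frac{\alpha}{3\pi}\,\frac{N_cQ\,(\frac34Q_3-s_W^2Q)}{s_Wc_W}\,
\frac{\partial\Phi_\gamma}{\partial v}.
\label{CZ}
\end{equation}

In the $SU(3)$ model, $Q=Q_3$ and $s_W^2=3/4$, so that $Q_Z=0$ for every representation. The 1-loop zero of Refs.~\cite{MOS,MO3} thus extends, for the fermion contribution, to all the gluon and photon corrections specified above. With the extra $U(1)'$ and the physical weak mixing angle, the coupling does not vanish in general, as Hasegawa and Lim pointed out \cite{HL}. Eq.~(\ref{CZ}) then gives it with its QCD correction.

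Our 2-loop formulas do not cover bulk or brane masses, and hence not the benchmark points of Ref.~\cite{MOS} with $c_B\ne0$. We have also not included 2-loop $W$, $Z$ and Higgs exchange, or any distortion of the $Z$ profile by the breaking of the extra $U(1)$. Within these limits, all three loop-induced couplings remain calculable at next-to-leading order in QCD.

\appendix
\section{The 2-loop diagram}

We work in Euclidean space in the background Feynman gauge. We take a constant abelian field of strength $B$ in the 1--2 plane, denoted by $\perp$. The other $d-1$ directions, including $y$, are denoted by $\parallel$. The $B^2$ term of the vacuum energy is $\Pi B^2/2$. Infrared singularities are regulated dimensionally, and the corresponding diagrams of the low energy theory are scaleless.

Let $b$ be $B$ times the charge of a line. Define $\gamma_\pm=(\gamma_1\pm i\gamma_2)/\sqrt2$ and $\sigma=-i\gamma_1\gamma_2$. Let $\tau$ be the gluon spin in the $\perp$ plane, so that $\tau_{MN}\gamma_MO\gamma_N=\gamma_+O\gamma_--\gamma_-O\gamma_+$ for any Dirac matrix $O$. Apart from their phase factors, the proper time propagators \cite{Schwinger} are
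\begin{align}
S(p)&=-i\int_0^\infty\!ds\,e^{-sp_\parallel^2-p_\perp^2\tanh(sb)/b}
\Big[\sla p_\parallel(1+\sigma\tanh sb)+\frac{\sla p_\perp}{\cosh^2sb}\Big]\nonumber\\
&\simeq-i\Big[\frac{\sla p}{p^2}+\frac{b\,\sigma\!\sla p_\parallel}{p^4}
+2b^2\Big(\frac{p_\perp^2\sla p}{p^8}-\frac{\sla p_\perp}{p^6}\Big)\Big],\\
\Delta_{MN}(r)&=\int_0^\infty\!ds\,e^{-sr_\parallel^2-r_\perp^2\tanh(sb)/b}\,
\frac{(e^{2sb\tau})_{MN}}{\cosh sb}\nonumber\\
&\simeq\frac{\delta_{MN}}{r^2}+\frac{2b\,\tau_{MN}}{r^4}
+b^2\Big[\Big(\frac{2r_\perp^2}{r^8}-\frac1{r^6}\Big)\delta_{MN}+\frac{4\delta^\perp_{MN}}{r^6}\Big].
\end{align}
Let the quarks carry $(p,b_1)$ and $(q,b_2)$, and the gluon $r=p-q$ and $b_3=b_1-b_2$. The three phase factors cancel, since all lines join the same two points. On the circle, the vacuum energy is
\begin{equation}
V_2=-\frac{g_s^2}2\sum_{n,k}\sum_{\rm color}|T^a_{ij}|^2
\int\frac{d^dp\,d^dq}{(2\pi)^{2d}}\,{\rm tr}\big[S(p)\gamma_MS(q)\gamma_N\big]\Delta_{MN}(r).
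\end{equation}
We use ${\rm tr}\,1=4$ and
\begin{gather*}
\gamma_M\!\sla q\,\gamma_M=-(d-1)\!\sla q,\qquad
\gamma_M\sigma\!\sla q_\parallel\gamma_M=-(d-5)\sigma\!\sla q_\parallel,\\
\tau_{MN}\gamma_M\!\sla q\,\gamma_N=-2\sigma\!\sla q_\parallel,\qquad
\delta^\perp_{MN}\gamma_M\!\sla q\,\gamma_N=-2\!\sla q_\parallel .
\end{gather*}
The second order part of the integrand is $4(b_1b_2t_1+\frac12b_1^2t_2+b_1b_3t_3+b_3^2t_4)$, plus the images of the $t_2$ and $t_3$ terms under exchange of the two quarks. With $D_1=p^2$, $D_2=q^2$ and $D_3=r^2$,
\begin{align}
t_1&=\frac{(d-5)\,p_\parallel\!\cdot q_\parallel}{D_1^2D_2^2D_3},&
t_2&=\frac{4(d-1)(p_\perp^2\,p\cdot q-D_1\,p_\perp\!\cdot q_\perp)}{D_1^4D_2D_3},\nonumber\\
t_3&=\frac{4\,p_\parallel\!\cdot q_\parallel}{D_1^2D_2D_3^2},&
t_4&=\frac{(d-1)(2r_\perp^2-D_3)\,p\cdot q+8D_3\,p_\parallel\!\cdot q_\parallel}{D_1D_2D_3^4}.
\end{align}
In units of $TB^2$, the color sums of $b_1^2$, $b_1b_2$, $b_1b_3$ and $b_3^2$ are $C_F$, $C_F-C_A/2$, $C_A/2$ and $C_A$. For the photon, $b_3=0$. Denoting the summed and integrated $t_i$ by $\langle t_i\rangle$, we get
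\begin{equation}
\Pi_2=-4g_s^2T(C_FX+C_AY),\qquad
X=\langle t_1+t_2\rangle,\qquad Y=\langle t_3+t_4-\tfrac12t_1\rangle .
\end{equation}
Let $X_0$ and $Y_0$ be the $k=0$ terms. The weight $1/2$ and the normalization (\ref{Pi}) then give Eq.~(\ref{ii}).

\section{Reduction and KK sums}

In this appendix we put $m_1=p_y$, $m_2=-q_y$ and $m_3=-r_y$. Then $m_1$ and $-m_2$ run over ${\bf Z}+a$, $m_3$ is an integer, and $m_1+m_2+m_3=0$. Define
\begin{align}
J_{\nu_1\nu_2\nu_3}&=\int\frac{d^dp\,d^dq}{(2\pi)^{2d}}\frac1{D_1^{\nu_1}D_2^{\nu_2}D_3^{\nu_3}},\nonumber\\
N_{\nu_1\nu_2\nu_3}&=\tfrac12\big(J_{\nu_1-1,\nu_2,\nu_3}+J_{\nu_1,\nu_2-1,\nu_3}-J_{\nu_1,\nu_2,\nu_3-1}\big).
\end{align}
Thus $N$ is $J$ with the numerator $p\cdot q$. Rotational symmetry gives $p_\perp\!\cdot q_\perp\to\frac2d(p\cdot q+m_1m_2)$, and similarly for $p_\perp^2$ and $r_\perp^2$. With $\omega\equiv-d^2+13d-20$, the integrals of the $t_i$ are
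\begin{align}
d\,t_1&\to(d-5)\big[(d-2)N_{221}-2m_1m_2J_{221}\big],\nonumber\\
d\,t_2&\to-8(d-1)\big[m_1m_2J_{311}+m_1^2N_{411}\big],\nonumber\\
d\,t_3&\to4\big[(d-2)N_{212}-2m_1m_2J_{212}\big],\nonumber\\
d\,t_4&\to\omega N_{113}-16m_1m_2J_{113}-4(d-1)m_3^2N_{114}.
\label{tJ}
\end{align}

Since the masses add up to zero, these integrals factorize. This property is familiar from thermal field theory \cite{thermal}. We use Tarasov's recurrence \cite{Tarasov} in the form of Eq.~(2.4) of Ref.~\cite{DS}. For signed masses and $\nu=\nu_1+\nu_2+\nu_3$, it reads
\begin{multline}
2(d+3-2\nu)\,m_1m_2m_3\,J_{\nu_1\nu_2\nu_3}\\
=\big[(d+2-\nu)m_1+\nu_3m_2+\nu_2m_3\big]J_{\nu_1-1,\nu_2,\nu_3}+{\rm cyclic}.
\end{multline}
Let $A_i=\Gamma(1-d/2)|m_i|^{d-2}/(4\pi)^{d/2}$ be the 1-loop tadpole. Raising its index from $\nu$ to $\nu+1$ multiplies it by $(2\nu-d)/(2\nu m_i^2)$, which fixes the $J$'s with a zero index. The solution has the form
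\begin{multline}
J_{\nu_1\nu_2\nu_3}=j_{\nu_1\nu_2\nu_3}(m_1,m_2)A_1A_2
+j_{\nu_1\nu_3\nu_2}(m_1,m_3)A_1A_3\\
+j_{\nu_2\nu_3\nu_1}(m_2,m_3)A_2A_3,
\end{multline}
with $j_{\nu_1\nu_2\nu_3}(s,t)=j_{\nu_2\nu_1\nu_3}(t,s)$. For $m_3=0$ only the first term is present, as follows by taking $m_3\to0$ at large ${\rm Re}\,d$. With $c=(d-2)(d-4)/8$ and $\bar c=c/[(d-5)(d-7)]$, the recurrence gives
\begin{align}
j_{111}&=\frac{d-2}{2(d-3)st},&
j_{211}&=-\frac{(d-2)[s+(d-4)t]}{4(d-5)s^3t^2},\nonumber\\
j_{112}&=\frac{d-2}{4(d-5)s^2t^2},&
j_{311}&=\bar c\,\frac{2s^2+2(d-5)st+(d-5)(d-6)t^2}{2s^5t^3},\nonumber\\
j_{113}&=\frac{\bar c}{s^3t^3},&
j_{221}&=\bar c\,\frac{(d-5)(s^2+t^2)+(d-3)(d-6)st}{s^4t^4},\nonumber\\
j_{212}&=-\bar c\,\frac{2s+(d-5)t}{s^4t^3}.&&
\end{align}

We insert these in Eq.~(\ref{tJ}). In the coefficient of $A_iA_j$ we eliminate the third mass, and sum over $m_i$ and $m_j$ independently. Each double sum converges absolutely for sufficiently negative ${\rm Re}\,d$ and is defined by analytic continuation. Odd powers of $m_3$ drop out of the $A_1A_3$ and $A_2A_3$ terms. Everything is then expressed by
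\begin{equation}
e_l=c\sum_{m_1,m_2}\frac{A_1A_2}{m_1^l\,m_2^{4-l}}=e_{4-l},\qquad
f_l=c\sum_{m_1,\;m_3\ne0}\frac{A_1A_3}{m_1^l\,m_3^{4-l}} .
\end{equation}
We find
\begin{align}
d(d-7)\langle t_1\rangle={}&-2(d^2-7d+4)e_3-(d-3)(d^2-7d+2)e_2-4(d-3)f_2,\nonumber\\
d(d-7)\langle t_2\rangle={}&-\frac{2(d-1)(d-3)}{d-5}\big[(d-4)e_3+2(e_2-f_2)\big]\nonumber\\
&-\frac23(d-1)^2(d-6)(e_4-f_4),\nonumber\\
d(d-5)\langle t_3\rangle={}&\frac{4(d^2-7d+4)}{d-7}e_3+\Big[\frac{8(d-2)}{d-4}+\frac{16}{d-7}\Big]e_2\nonumber\\
&+\Big[\frac{4(d-2)(d^2-7d+8)}{d-4}+\frac{8(d^2-8d+11)}{d-7}\Big]f_2,\nonumber\\
d(d-5)\langle t_4\rangle={}&\frac{4(d-1)}{d-7}e_3+\Big[\frac{4(d-5)}{d-7}-\frac{\omega}{d-4}\Big]e_2\nonumber\\
&+\Big[\frac{2\omega}{d-4}+\frac{4(d^2-6d+13)}{d-7}\Big]f_2\nonumber\\
&-\frac{(d-1)(d-5)(d^2-31d+144)}{3(d-7)}f_0 .
\end{align}
The poles at $d=4$ cancel between $t_3$ and $t_4$. With $\Omega=d(d-5)(d-7)$,
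\begin{align}
-\Omega X={}&4(d^3-10d^2+29d-16)e_3\nonumber\\
&+(d-3)\big[(d^3-12d^2+41d-14)e_2-16f_2\big]\nonumber\\
&+\tfrac23(d-1)^2(d-5)(d-6)(e_4-f_4),\nonumber\\
\Omega Y={}&(d^3-8d^2+15d-8)e_3\nonumber\\
&+(d-3)\big[\tfrac12(d^3-12d^2+39d-12)e_2+4(d^2-6d+1)f_2\big]\nonumber\\
&-\tfrac13(d-1)(d-5)(d^2-31d+144)f_0 .
\label{XYd}
\end{align}
All $e_l$ and $f_l$ turn out to be finite, so we may set $d=4$ in their coefficients:
\begin{equation}
X=-\tfrac43e_3-\tfrac{11}6e_2+\tfrac43f_2-e_4+f_4,\qquad
Y=-e_3+\tfrac23e_2-\tfrac73f_2+3f_0 .
\label{XY4}
\end{equation}

To evaluate the sums, note that $c\simeq-\epsilon/2$ and $A_i\simeq-\kappa m_i^2|m_i|^{-2\epsilon}/\epsilon$. For $m\in{\bf Z}+a$, Hurwitz's formula gives, to first order in $\epsilon$,
\begin{equation}
\sum m|m|^{-2\epsilon}=\frac\epsilon\pi\Cl_2(\theta),\qquad
\sum m^2|m|^{-2\epsilon}=-\frac\epsilon{\pi^2}\Cl_3(\theta).
\end{equation}
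We also use Eq.~(\ref{one}), $\sum m^{-1}=\pi\cot(\theta/2)$ and $\sum m^{-2}=\pi^2/\sin^2(\theta/2)$. For nonzero integers, the sums of $m^2|m|^{-2\epsilon}$, $|m|^{-2\epsilon}$ and $m^{-2}$ are $-\epsilon\zeta(3)/\pi^2$, $-1$ and $\pi^2/3$. Hence
\begin{align}
e_2&=0,&
e_3&=\frac{\kappa^2}2\cot\frac\theta2\,\Cl_2(\theta),&
e_4&=\frac{\kappa^2\,\Cl_3(\theta)}{2\sin^2(\theta/2)},\nonumber\\
f_0&=\frac{\kappa^2}6\Cl_3(\theta),&
f_2&=-\kappa^2\ell,&
f_4&=\frac{\kappa^2\,\zeta(3)}{2\sin^2(\theta/2)} .
\end{align}
In the $k=0$ term we have $m_2=-m_1$ and the $f_l$ are absent. The quantities $e_2$, $-e_3$ and $e_4$ are all replaced by $c\sum A_1^2/m_1^4=2\kappa^2\ell$. Substituting in Eq.~(\ref{XY4}) gives Eq.~(\ref{XY}).

\section{Checks}

First, for $a=1/2$ the sum $e_3$ vanishes. In that case $-4T(C_FX+C_AY)$, taken from Eq.~(\ref{XYd}), reproduces for general $d$ the quark terms in the 2-loop gauge coupling of hot QCD, Eq.~(2.22) of Ref.~\cite{LS}. This tests every coefficient except those of $e_3$.

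Second, the KK modes must decouple as $\theta\to0$. Indeed, the $\ln\theta$ terms of the contributions (ii) and (iii) cancel, and Eq.~(\ref{small}) leaves the SM factors $1+11\alpha_s/4\pi$ and $1-\alpha_s/\pi$. This tests the counterterm.

Third, the $\theta^2\ln\theta$ terms can be obtained without 2-loop integrals. An anomalous moment $\delta_t=(g-2)/2$ of the zero mode quark multiplies its 1-loop logarithm by $1+3\delta_t$. The standard 1-loop formulas for vector and scalar exchange \cite{Lev}, summed over the KK levels, give
\begin{align}
\delta_t&=\frac{\alpha_s}{4\pi}\,a^2\zeta(2)\int_0^1dx
\Big[(C_A-2C_F)\,x^2(4-3x)+C_A\,x(1-x)(1+3x)\Big]\nonumber\\
&=\frac{\alpha_s}{4\pi}\,\frac{\theta^2}{24}\Big(C_A-\frac76C_F\Big).
\end{align}
Then $3\delta_t\ln\theta$ reproduces the coefficients $-7/48$ and $1/8$ in Eq.~(\ref{small}). This tests both coefficients of $e_3$ at $d=4$.

\end{document}
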